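# A short proof of Scheffer's blow-up theorems for the Navier–Stokes inequality, with a singular set of dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scheffer constructed weak solutions of the Navier–Stokes inequality that blow up at a point, or on a Cantor set of dimension arbitrarily close to 1. We give a short, self-contained proof. The key observation is that the pressure can redistribute the energy of an axisymmetric vortex in any way that preserves the total. The geometric arrangement of the earlier proofs is therefore replaced by a volume count. The same proof gives a singular set of Hausdorff dimension exactly 1.

## 1. Introduction

For a matrix field $F$ on $\mathbb R^3$ put
$$\Pi(F)=\Psi*\operatorname{div}\operatorname{div}F,\qquad \Psi(x)=(4\pi|x|)^{-1}.$$
The pressure of a divergence-free field $u$ is $p=\Pi(u\otimes u)$. For smooth $u$, the *Navier–Stokes inequality* with viscosity $\nu\ge0$ is $D_\nu[u]\le0$, where
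$$D_\nu[u]=2u\cdot(\partial_tu-\nu\Delta u+u\cdot\nabla u+\nabla p)=\partial_t|u|^2+u\cdot\nabla(|u|^2+2p)-2\nu\,u\cdot\Delta u .$$
A *weak solution* is a divergence-free field with $\sup_t\|u(t)\|_2<\infty$ and $\nabla u\in L^2(\mathbb R^3\times(0,\infty))$ such that
$$2\nu\iint|\nabla u|^2\varphi\le\iint\Big(|u|^2(\partial_t\varphi+\nu\Delta\varphi)+(|u|^2+2p)\,u\cdot\nabla\varphi\Big)\tag{1}$$
for all $0\le\varphi\in C_c^\infty(\mathbb R^3\times(0,\infty))$. Its *singular set* consists of the points in every neighbourhood of which $u$ is unbounded.

### Known results

The argument of Caffarelli, Kohn and Nirenberg [CKN] applies to these solutions and shows that the singular set has zero one-dimensional Hausdorff measure. Scheffer constructed a weak solution with a point singularity [S1]. For each $\xi<1$ he then constructed one whose singular set has dimension at least $\xi$ [S2].

The simplest proofs known to me are Ożański's [O1, Theorems 1 and 2]; see also his book [O2]. He added a version for $\nu=0$ with approximate equality and a norm inflation statement [O1, Theorems 3 and 4]. Later he obtained approximately prescribed energy profiles [O3]. All these blow-up constructions use Scheffer's geometric arrangement.

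Blow-up for the Navier–Stokes equations with a smooth force was announced by OpenAI in 2026. See Lei and Ren [LR], who also report an announcement of unforced blow-up by Alpöge and Buckmaster. None of that work is used here.

### Results

Let $B$ be the open unit ball.

**Theorem A.** *Let $0\le d\le1$. There are $\nu_0,T_0>0$, a compact set $S\subset\mathbb R^3$ of Hausdorff dimension $d$, and a field $u:\mathbb R^3\times[0,\infty)\to\mathbb R^3$ such that:*

1. *$u(t)\in C^\infty$ and $\operatorname{supp}u(t)\subset\overline B$ for every $t$;*
2. *$u$ is a weak solution of the Navier–Stokes inequality for every $\nu\in[0,\nu_0]$;*
3. *the singular set of $u$ is exactly $S\times\{T_0\}$.*

*The set $S$ is a single point if $d=0$ and a Cantor set if $d>0$.*

As in [S1, S2, O1], the field is smooth on time intervals $[t_j,t_{j+1})$ with $0=t_0<t_1<\dots\to T_0$, and it vanishes for $t\ge T_0$.

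**Theorem B.** *Given $\vartheta>0$, Theorem A also holds with item 2 restricted to $\nu=0$ and with $-\vartheta\le D_0[u]\le0$ on each of these intervals.*

These statements contain Theorems 1–3 of [O1]. To my knowledge the endpoint $d=1$ is new. Section 5 treats norm inflation. There we show that Theorem 4 of [O1] cannot hold with its stated normalisation, and we prove a corrected version.

### What is simpler

The new ingredient is Lemma 2: *every* axisymmetric test function with integral zero, supported off the axis, is a finite sum of terms describing work done by the pressure. The earlier proofs use a single such term and must shape it with great care.

It follows that the only obstruction to concentrating a vortex is its total energy (Proposition 4). Producing speed of order $1/\tau$ on $M$ balls of radius $\tau$ near the axis costs energy of order $M\tau$. Thus any $M\le c/\tau$ is affordable, which gives dimensions up to 1.

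This removes both geometric arrangements [O1, §§5.1–5.5 and 6.5] with all their numerical inequalities. One explicit vortex replaces the cut-off constructions of [O1, §A.1]. One trigonometric identity and an explicit corrector replace the two theorems on oscillatory processes and the continuity lemmas [O1, §§4.3, 6.4 and A.3]. Point and Cantor singularities are treated together.

Four ideas are Scheffer's, and I learned them from [O1]:

- prescribing $|u|$ through the swirl component;
- isolating the work of the pressure by fast oscillation in time;
- absorbing viscosity by a slight damping;
- switching to rescaled fields of smaller modulus.

Our $-\nabla Q[v]$ is Ożański's "pressure interaction function", whose far field on the axis appears in [O1]. The corrector is the usual one from the method of averaging.

The outside results used for Theorems A and B are three textbook facts, stated where needed: the Poincaré lemma with compact supports, the Calderón–Zygmund inequality and the mass distribution principle.

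## 2. The work of the pressure

We use cylindrical coordinates $(r,\theta,z)$, with frame $e_r,e_\theta,e_z$. Let $\Omega$ be $B$ with the $z$-axis removed. A *roll* is a field
$$v=r^{-1}(-\partial_z\psi\,e_r+\partial_r\psi\,e_z),\qquad \psi=\psi(r,z)\in C_c^\infty(\{r>0\}).$$
Rolls are smooth, axisymmetric and divergence-free. For an axisymmetric function $E$ and a roll $v$ put
$$P[E]=\Pi(E\,e_\theta\otimes e_\theta),\qquad Q[v]=\Pi(v\otimes v-|v|^2e_\theta\otimes e_\theta).$$
We use $P[E]$ only when $E\,e_\theta\otimes e_\theta$ is smooth and compactly supported. Both functions are then smooth and axisymmetric. The map $P$ is linear and $Q$ is quadratic.

**Lemma 1.** *Let $u=v+f e_\theta$ be smooth and compactly supported in $x$, where $v(t)$ is a roll and $f(t)$ is axisymmetric. Put $E=|u|^2$. Then $\operatorname{div}u=0$ and*
$$D_0[u]=\partial_tE+v\cdot\nabla\big(E+2P[E]+2Q[v]\big).$$

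*Proof.* Every axisymmetric multiple of $e_\theta$ is divergence-free. This applies to $fe_\theta$, and also to
$$\operatorname{div}(v\otimes fe_\theta+fe_\theta\otimes v)=(v\cdot\nabla f+fv_r/r)\,e_\theta .$$
So the cross terms in $u\otimes u$ do not contribute to the pressure. Since $f^2=E-|v|^2$, we get $p=P[E]+Q[v]$. Finally, $e_\theta\cdot\nabla(E+2p)=0$. ∎

**Lemma 2.** *Let $g\in C_c^\infty(\Omega)$ be axisymmetric with $\int g\,dx=0$. There are finitely many rolls $v_i,w_i$ supported in $\Omega$, with $\operatorname{supp}v_i\cap\operatorname{supp}w_i=\emptyset$ for each $i$, such that*
$$g=\sum_i w_i\cdot\nabla Q[v_i].\tag{2}$$

*Proof.* We first claim that for each $x_0\in\Omega$ there are two rolls, supported in $\Omega$ and vanishing near $x_0$, whose functions $Q$ have linearly independent gradients at $x_0$.

Fix a nonzero roll $v$, and put $F=v\otimes v-|v|^2e_\theta\otimes e_\theta$ and $b=\int v_z^2\,dx>0$. The matrix $\int F\,dx$ is symmetric, trace-free and invariant under rotations about the axis. It therefore equals $\operatorname{diag}(-b/2,-b/2,b)$.

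For $|a|<1$ and small $\varepsilon$, the roll $v_{a,\varepsilon}(x)=\varepsilon^{-3/2}v((x-ae_z)/\varepsilon)$ is supported in $\Omega$ and vanishes near $x_0$. For $x$ near $x_0$,
$$Q[v_{a,\varepsilon}](x)=\int\nabla^2\Psi(x-ae_z-\varepsilon y):F(y)\,dy .$$
Since $\Psi$ is harmonic away from the origin,
$$\nabla Q[v_{a,\varepsilon}](x_0)\longrightarrow\tfrac32\,b\,\nabla\partial_z^2\Psi(x_0-ae_z)\qquad(\varepsilon\to0).$$
Direct differentiation gives
$$\nabla\partial_z^2\Psi=\frac{3}{4\pi|x|^7}\Big(r(r^2-4z^2)\,e_r+z(3r^2-2z^2)\,e_z\Big).$$
For fixed $r>0$, the two polynomials in $z$ have degrees 2 and 3, so they are linearly independent on every interval. Hence two values of $a\in(-1,1)$ give linearly independent limits. Taking $\varepsilon$ small proves the claim.

Now work in the half-disc $\{r>0,\ r^2+z^2<1\}$, which is diffeomorphic to $\mathbb R^2$. By the Poincaré lemma with compact supports [BT, §4], a compactly supported 2-form with integral zero is the differential of a compactly supported 1-form. Thus $rg\,dr\wedge dz=d\alpha$, with $\alpha$ compactly supported in the half-disc.

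By the claim, each point has a neighbourhood on which two rolls $v,v'$ vanish and $dQ[v],dQ[v']$ form a basis of 1-forms. A partition of unity on $\operatorname{supp}\alpha$ gives a finite sum
$$\alpha=\sum_i\psi_i\,dQ[v_i],$$
where $\psi_i$ is smooth and compactly supported in the half-disc, away from $\operatorname{supp}v_i$. Let $w_i$ be the roll with stream function $\psi_i$. Then
$$rg\,dr\wedge dz=\sum_i d\psi_i\wedge dQ[v_i]=\sum_i r\,w_i\cdot\nabla Q[v_i]\;dr\wedge dz .\qquad∎$$

Write $\langle\cdot\rangle$ for the mean over a $2\pi$-periodic variable $s$.

**Lemma 3.** *Let $v_i,w_i$, $1\le i\le n$, be rolls with $\operatorname{supp}v_i\cap\operatorname{supp}w_i=\emptyset$ for each $i$. Then*
$$V(x,s)=\sum_{i=1}^n\Big(v_i(x)\cos(5^is)-2w_i(x)\cos(2\cdot5^is)\Big)$$
*satisfies $\langle V\rangle=0$ and $2\langle V\cdot\nabla Q[V]\rangle=-\sum_i w_i\cdot\nabla Q[v_i]$.*

*Proof.* The first identity is clear. For the second, expand the cubic expression using the bilinear form $Q(v,w)=\Pi(v\otimes w-(v\cdot w)\,e_\theta\otimes e_\theta)$.

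A product of three cosines has mean zero unless one frequency is the sum of the other two. Among our frequencies the only such relations are $5^i+5^i=2\cdot5^i$. So only terms containing $v_i$ twice and $w_i$ once survive.

Disjointness of supports gives $Q(v_i,w_i)=Q(w_i,v_i)=0$. The remaining term $w_i\cdot\nabla Q[v_i]$ has coefficient $-2\langle\cos^2s\,\cos2s\rangle=-\tfrac12$. ∎

## 3. Concentrating the energy of a vortex

Our basic vortex is
$$W(x)=e^{-1/(1-|x|^2)}\,r\,e_\theta\quad\text{in }B,\qquad W=0\quad\text{outside }B.$$
It is smooth because $re_\theta=(-x_2,x_1,0)$. Also $|W|\le1$, and $W\ne0$ in $\Omega$. With $y=(1-|x|^2)^{-1}$ one computes
$$\Delta W=\big(4|x|^2(y^4-2y^3)-10y^2\big)W\quad\text{in }B.$$
The scalar factor tends to $+\infty$ as $|x|\to1$, so it is bounded below. Hence
$$W\cdot\Delta W\ge-\text{const}\cdot|W|^2.\tag{3}$$

**Proposition 4.** *Let $\Sigma\subset\Omega$ be compact and axisymmetric, and let $A>0$ satisfy*
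$$A^2|\Sigma|<\|W\|_2^2 .$$
*There are constants $0<T\le C$, depending only on $\Sigma$ and $A$, with the following property. Let $Z$ be a finite set of points on the axis, at mutual distances at least 3, and let $0<\delta\le1/C$. Then there is a smooth divergence-free field $u$ on $\mathbb R^3\times[0,T]$ such that:*

- **(a)** *$\operatorname{supp}u(t)=Z+\overline B$ for all $t$, and $|u|+|\nabla u|\le C$;*
- **(b)** *$|u(\cdot,0)|\le1$ everywhere, and $|u(\cdot,T)|\ge A$ on $Z+\Sigma$;*
- **(c)** *$-C\delta\le D_\nu[u]\le0$ for every $\nu\in[0,\delta]$.*

*Proof.* **Step 1: choices independent of $Z$ and $\delta$.** Choose an axisymmetric $h\in C_c^\infty(\Omega)$ with $h\ge0$, $h\ge A^2$ on $\Sigma$, and $\int h<\|W\|_2^2$. Next choose an axisymmetric $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta<1$ and $\int\zeta|W|^2=\int h$. A suitable multiple of a cut-off equal to 1 on most of $\Omega$ will do. Apply Lemma 2 to
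$$g=h-\zeta|W|^2 .$$
Let $K\subset\Omega$ be the union of the supports of $h$, $\zeta$ and all the $v_i,w_i$. Put
$$\sigma=\tfrac14(1-\max\zeta)>0,\qquad \mu=\sigma\min_K|W|^2>0 .$$
Fix $T$ so large that $T^{-1/3}\sum_i(|v_i|+2|w_i|)\le\sqrt\mu$ everywhere.

**Step 2: copies.** For the rest of this proof, $W,h,g$ denote the sums of their translates by the points of $Z$, and $K$ denotes $Z+K$. List all translates of all the pairs $(v_i,w_i)$ in one sequence. Since $Q$ commutes with translations along the axis, (2) still holds.

Let $V$ be $T^{-1/3}$ times the field of Lemma 3 for this sequence. On each ball $a+B$, $a\in Z$, only the translates by $a$ are nonzero. So the $x$-derivatives of $V$ are bounded independently of $Z$, and
$$|V|^2\le\mu,\qquad\langle V\rangle=0,\qquad 2\langle V\cdot\nabla Q[V]\rangle=-g/T.\tag{4}$$

**Step 3: the field.** Let $0<\gamma\le\sigma/T$ be a damping rate, to be fixed in Step 4. The energy density we aim for is
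$$\bar E(x,t)=(1-\gamma t)|W|^2+\frac tT\,g\ \ge\ 3\sigma|W|^2+\frac tT\,h,\qquad 0\le t\le T.\tag{5}$$
Define
$$R(x,t,s)=\frac gT+V\cdot\nabla\big(\bar E+2P[\bar E]+2Q[V]\big),\qquad H(x,t,s)=\int_0^sR(x,t,s')\,ds'.$$
By (4), $\langle R\rangle=0$, so $H$ is periodic in $s$. It is also smooth, axisymmetric and supported in $K$. The same is true of
$$J=\partial_tH+V\cdot\nabla(H+2P[H]),$$
where $\partial_t$ is taken at fixed $s$. We may therefore choose $k$, depending on $Z$ and $\gamma$, so large that
$$k^{-1}\sup_{t,s}\|H(\cdot,t,s)\|_{C^2}\le\mu,\qquad k^{-1}|J|\le\tfrac12\gamma|W|^2.\tag{6}$$
Set
$$E=\bar E(x,t)-k^{-1}H(x,t,kt),\qquad v=V(x,kt),\qquad u=v+\sqrt{E-|v|^2}\;e_\theta .$$
On $K$, (4)–(6) give $E-|v|^2\ge3\mu-\mu-\mu=\mu$. Off $K$ we have $u=\sqrt{1-\gamma t}\,W$. Hence $u$ is smooth, $|u|^2=E$, and $\operatorname{supp}u(t)=Z+\overline B$.

Moreover $E(\cdot,0)=|W|^2\le1$, and on $K$ we have $E(\cdot,T)\ge h$ by (5) and (6). This proves (b).

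**Step 4: the inequality.** We have $\partial_tE=-\gamma|W|^2+g/T-R-k^{-1}\partial_tH$, evaluated at $s=kt$. Lemma 1 and the linearity of $P$ give $\operatorname{div}u=0$ and the exact identity
$$D_0[u]=-\gamma|W|^2-k^{-1}J(x,t,kt).$$
By (6),
$$-\tfrac32\gamma|W|^2\le D_0[u]\le-\tfrac12\gamma|W|^2.\tag{7}$$

On $K$, the quantities $r$, $|W|$ and $E-|v|^2$ have positive lower bounds, and $E$ and $v$ are bounded in $C^2_x$. None of these bounds depends on $Z$, $\gamma$ or $k$. Off $K$ we use (3). Thus there is $L$, depending only on Step 1, such that
$$|u|+|\nabla u|\le L,\qquad -L|W|^2\le u\cdot\Delta u\le L.\tag{8}$$

Put $C=\max(T,\,8L,\,4LT/\sigma)$ and $\gamma=4L\delta$. Then $\gamma\le\sigma/T$ as required, and (a) holds. For $0\le\nu\le\delta$, (7) and (8) give
$$-8L\delta\le D_0[u]-2\nu\,u\cdot\Delta u\le(-2L\delta+2L\nu)|W|^2\le0 .$$
This is (c). ∎

## 4. Proof of Theorems A and B

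We use the following scaling rule. If $\tilde u(x,t)=U\,u(x/\ell,\,Ut/\ell)$, then at corresponding points
$$D_\nu[\tilde u]=\frac{U^3}{\ell}\,D_{\nu/(U\ell)}[u].\tag{9}$$

### One generation

Let $c=\|W\|_2^2/(200\pi)$, so that $c\le1/150$. Call $(M,\tau)$ *admissible* if $M$ is a positive integer and $0<M\tau\le c$.

For such a pair, consider the $M$ closed balls of radius $\tau$ with Cartesian centres $\tau(2,0,3m)$, $1\le m\le M$. They lie in the tube
$$\Sigma=\{\tau\le r\le3\tau,\ \ 0\le z\le4M\tau\}\subset\Omega .$$
With $A=2/\tau$,
$$A^2|\Sigma|=128\pi M\tau<\|W\|_2^2 .$$
So Proposition 4 applies to every admissible pair.

Take a sequence of admissible pairs $(M_j,\tau_j)$, $j\ge0$, with tubes $\Sigma_j$ and constants $T_j\le C_j$. Assume that
$$C_j\le2^jC_0.\tag{10}$$
Every constant sequence qualifies. We choose the sequence at the end of the proof.

### The nested sets

Put $\ell_j=\tau_0\cdots\tau_{j-1}$ and $N_j=M_0\cdots M_{j-1}$, with $\ell_0=N_0=1$. Then $N_j\ell_j\le c^j$. Define
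$$X_0=\{0\},\qquad X_{j+1}=X_j+\{\ell_{j+1}(2,0,3m):1\le m\le M_j\},\qquad G_j=X_j+\ell_j\overline B .$$
Each $X_j$ lies on a line parallel to the axis, and
$$G_{j+1}\subset X_j+\ell_j\Sigma_j\subset G_j.\tag{11}$$
By induction, $G_j$ consists of $N_j$ balls of radius $\ell_j$, separated by gaps of at least $\ell_j$. The set $S=\bigcap_jG_j$ is nonempty and compact. It lies on the line $x_1=2\sum_{j\ge1}\ell_j$, $x_2=0$.

### The solution

Put $U_j=2^j/\ell_j$, $t_0=0$ and $t_{j+1}=t_j+T_j\ell_j/U_j$. By (10), $t_{j+1}-t_j\le C_0\ell_j^2$. So the times $t_j$ increase to a finite limit $t_\infty$, which is the blow-up time called $T_0$ in the theorems.

Choose numbers $\delta_j\le1/C_j$ as follows.

- For Theorem A, let $\nu_0=1/C_0$ and $\delta_j=2^{-j}\nu_0$.
- For Theorem B, let $\nu_0=0$ and $\delta_j=C_j^{-1}\min(1,\ \vartheta\ell_j/U_j^3)$.

Pick $y_j\in X_j$. Let $u_j$ be the field of Proposition 4 for $\Sigma_j$, $A=2/\tau_j$, $Z=(X_j-y_j)/\ell_j$ and $\delta=\delta_j$. Define
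$$u(x,t)=U_j\,u_j\Big(\frac{x-y_j}{\ell_j},\ \frac{U_j(t-t_j)}{\ell_j}\Big)\quad\text{for }t_j\le t<t_{j+1},$$
and $u=0$ for $t\ge t_\infty$.

On the $j$-th interval, $u$ is smooth and divergence-free, and its support is $G_j\subset\overline B$. This gives item 1. Since $U_j\ell_j=2^j$, (9) and (c) give $D_\nu[u]\le0$ there for all $\nu\in[0,\nu_0]$. In the case of Theorem B they also give $D_0[u]\ge-\vartheta$.

Since $2U_j/\tau_j=U_{j+1}$, (b) and (11) show that
$$|u(\cdot,t_j)|\le U_j\mathbf 1_{G_j}\le|u(\cdot,t_j^-)|\qquad(j\ge1),\tag{12}$$
where $t_j^-$ denotes the limit from the left.

### It is a weak solution

On the $j$-th interval, (a) and (10) give
$$|u|\le C_04^j\ell_j^{-1},\qquad|\nabla u|\le C_04^j\ell_j^{-2}.$$
Also $|G_j|\le5c^j\ell_j^2$ and $t_{j+1}-t_j\le C_0\ell_j^2$. Therefore
$$\sup_{t_j\le t<t_{j+1}}\|u(t)\|_2^2+\int_{t_j}^{t_{j+1}}\!\!\int\big(|\nabla u|^2+|u|^3\big)=O\big((64c)^j\big).$$
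As $64c<1$, we get $u\in L^\infty_tL^2_x\cap L^3_{x,t}$ and $\nabla u\in L^2_{x,t}$. The Calderón–Zygmund inequality $\|p\|_{3/2}\le\text{const}\cdot\|u\|_3^2$ then gives $pu\in L^1_{x,t}$. So all terms in (1) are integrable.

Multiply $D_\nu[u]\le0$ by $\varphi$ and use $2u\cdot\Delta u=\Delta|u|^2-2|\nabla u|^2$. Integrate by parts on each of the first $n$ intervals and add. The result is (1) over $0<t<t_n$, with the additional terms
$$\int|u(t_n^-)|^2\varphi(t_n)+\sum_{j=1}^{n-1}\int\big(|u(t_j^-)|^2-|u(t_j)|^2\big)\varphi(t_j)$$
on the left-hand side. They are nonnegative by (12), so we may drop them. Letting $n\to\infty$ proves (1), and hence item 2.

### The singular set

For each $j$, the field $u$ is bounded for $t\le t_j$ and vanishes outside $G_j$ for $t\ge t_j$. It also vanishes for $t\ge t_\infty$. So every singular point lies in $S\times\{t_\infty\}$.

Conversely, if $x\in S$ then $|u(x,t_j^-)|\ge U_j\to\infty$ by (12). This proves item 3.

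### The dimension

Let $\xi>0$. We claim that
$$M_j\tau_{j+1}^{\xi}\ge1\ \text{ for all large }j\quad\Longrightarrow\quad\dim_HS\ge\xi.\tag{13}$$
The mass distribution principle [F, §4.1] says that $\dim_HS\ge\xi$ if $S$ carries a probability measure giving mass $O(\rho^\xi)$ to all sets of small diameter $\rho$.

Take the measure that gives mass $1/N_j$ to each ball of $G_j$. A set of diameter $\rho\in[\ell_{j+1},\ell_j)$ meets at most one such ball, so its mass is at most $1/N_j$. Under the hypothesis of (13),
$$N_j\ell_{j+1}^\xi=\tau_0^\xi\prod_{i<j}M_i\tau_{i+1}^\xi$$
is bounded below by a positive constant. Hence $1/N_j=O(\rho^\xi)$, which proves (13).

It remains to choose the sequence.

**Case $d=0$.** Take $(M_j,\tau_j)=(1,c)$. Then $S$ is a point.

**Case $0<d<1$.** Take $(M_j,\tau_j)=(M,M^{-1/d})$, with $M\ge2$ so large that $M^{1-1/d}\le c$. By (13), $\dim_HS\ge d$. The covers $G_j$ satisfy $N_j\ell_j^d=1$, so $\dim_HS\le d$.

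**Case $d=1$.** Let $C(M)$ be the constant for the pair $(M,c/M)$. Put $\tau_j=c/M_j$, where $M_0=2$ and
$$M_{j+1}=\begin{cases}M_j+1&\text{if }C(M_j+1)\le2^{j+1}C(2),\\ M_j&\text{otherwise.}\end{cases}$$
Then (10) holds and $M_j\to\infty$. For every $\xi\in(0,1)$,
$$M_j\tau_{j+1}^\xi\ge c^\xi M_j(M_j+1)^{-\xi}\to\infty .$$
So $\dim_HS\ge1$ by (13). Equality holds because $S$ lies on a line.

In the last two cases every $M_j\ge2$, so $S$ is a Cantor set. Theorems A and B are proved. ∎

## 5. Norm inflation

This section is not needed for Theorems A and B.

**Corollary 5.** *Given $N,\vartheta>0$, there are $T,\nu_0,\eta>0$ and a smooth divergence-free field $u$ on $\mathbb R^3\times(-\eta,T+\eta)$, whose support at each time is one fixed closed ball, such that*
$$\|u(T)\|_\infty\ge N\|u(0)\|_\infty>0,\qquad-\vartheta\le D_\nu[u]\le0\quad\text{for all }\nu\in[0,\nu_0].$$
*One may require either $T=1$ or $\nu_0=1$. One may require both if the lower bound $-\vartheta$ is dropped.*

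*Proof.* Apply Proposition 4 with $\Sigma$ a circle around the axis, $A=2N$ and $Z=\{0\}$. By continuity, the norm grows by a factor of at least $N$ over a slightly smaller time interval, of length $T'\le C$, contained in the interior of the original one. Shift this interval to start at time 0.

After the rescaling (9), the duration is $T'\ell/U$, the range of viscosities is $[0,U\ell\delta]$, and the lower bound is $-C\delta U^3/\ell$.

- For duration 1, take $\delta\le\min(1/C,\vartheta/C^4)$, $\ell=1$ and $U=T'$.
- For $\nu_0=1$, fix $\delta$, put $\ell=1/(U\delta)$, and take $U$ small.
- For both, solve $U/\ell=T'$ and $U\ell=1/\delta$. ∎

Theorem 4 of [O1] asserts all three properties together: $T=1$, and $|D_\nu[u]|\le2\vartheta$ for all $\nu\in[0,1]$, with $N$ and $\vartheta$ arbitrary. However, the rescaling in [O1, §5.6] has $U\ell=\nu_0$. It therefore maps the range $[0,\nu_0]$ to $[0,\nu_0^2]$ rather than to $[0,1]$.

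No other construction can give that normalisation. The bounds at $\nu=0$ and $\nu=1$ force $|u\cdot\Delta u|\le2\vartheta$. The next result then gives $N\le\exp(C_*\sqrt{2\vartheta})$.

**Proposition 6.** *Let $u$ be smooth and divergence-free on $\mathbb R^3\times[0,1]$, with support in a fixed compact set. Suppose that $D_\nu[u]\le0$ for some $\nu\ge0$, and that $u\cdot\Delta u\ge-\kappa$ for some $\kappa>0$. Then*
$$\|u(1)\|_\infty\le e^{C_*\sqrt\kappa}\,\|u(0)\|_\infty,$$
*where $C_*$ is an absolute constant.*

*Proof.* Let $m(t)=\|u(t)\|_\infty$. Fix a time with $m>0$, and translate so that the maximum is attained at the origin.

For $\rho>0$ put $\Gamma=\Psi-(8\pi\rho)^{-1}$. Since $\Delta|u|^2\ge2|\nabla u|^2-2\kappa$, Green's formula gives
$$2\int_{|x|<2\rho}\Gamma\,(|\nabla u|^2-\kappa)\le\int_{|x|<2\rho}\Gamma\,\Delta|u|^2=\frac1{16\pi\rho^2}\int_{|x|=2\rho}|u|^2\;-\;m^2\le0 .$$
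We have $\Gamma\ge(8\pi\rho)^{-1}$ for $|x|<\rho$, and $\int_{|x|<2\rho}\Gamma=2\rho^2/3$. Hence
$$\int_{|x|<\rho}|\nabla u|^2\le\tfrac{16\pi}{3}\kappa\rho^3\qquad\text{for every }\rho>0.\tag{14}$$

In the formula $\nabla p(0)=\big(\nabla\Psi*\operatorname{div}\operatorname{div}(u\otimes u)\big)(0)$, split the kernel with a smooth cut-off at radius $\rho$.

For the inner part, use
$$|\operatorname{div}\operatorname{div}(u\otimes u)|=\Big|\sum_{i,j}\partial_iu_j\,\partial_ju_i\Big|\le|\nabla u|^2 .$$
Since $|\nabla\Psi|\le|x|^{-2}$, applying (14) on dyadic shells bounds this part by $O(\kappa\rho)$.

For the outer part, integrate by parts twice. This gives the bound $O\big(m^2\int_{|x|>\rho}|x|^{-4}\big)=O(m^2/\rho)$.

Taking $\rho=m/\sqrt\kappa$ yields $|\nabla p(0)|\le C_*\sqrt\kappa\,m$.

At the maximum point, $\nabla|u|^2=0$ and $u\cdot\Delta u\le0$. So $D_\nu[u]\le0$ gives $\partial_t|u|^2\le2C_*\sqrt\kappa\,m^2$ there. This last inequality is trivial when $m=0$.

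The function $m^2$ is Lipschitz. At each interior time where it is differentiable, its derivative equals $\partial_t|u|^2$ at any maximum point. Gronwall's inequality completes the proof. ∎

## References

[BT] R. Bott and L. W. Tu, *Differential Forms in Algebraic Topology*, Springer, 1982.

[CKN] L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier–Stokes equations, *Comm. Pure Appl. Math.* 35 (1982), 771–831.

[F] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 3rd ed., Wiley, 2014.

[LR] Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier–Stokes with smooth forcing, arXiv:2611.41379.

[O1] W. S. Ożański, On weak solutions to the Navier–Stokes inequality with internal singularities, arXiv:1709.00602.

[O2] W. S. Ożański, *The Partial Regularity Theory of Caffarelli, Kohn, and Nirenberg and its Sharpness*, Birkhäuser, 2019.

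[O3] W. S. Ożański, Weak solutions to the Navier–Stokes inequality with arbitrary energy profiles, arXiv:1809.02109.

[S1] V. Scheffer, A solution to the Navier–Stokes inequality with an internal singularity, *Comm. Math. Phys.* 101 (1985), 47–85.

[S2] V. Scheffer, Nearly one dimensional singularities of solutions to the Navier–Stokes inequality, *Comm. Math. Phys.* 110 (1987), 525–551.
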